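# Polish metric spaces with a fixed distance set: a short proof of the classification, including its open case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camerlo, Marcone and Motto Ros classified isometry and isometric embeddability of Polish metric spaces with a prescribed distance set up to Borel reducibility, leaving one case open. They also proved that embeddability is invariantly universal whenever it is complete. We give a short direct proof of these results and settle the open case. In particular, isometry of zero-dimensional Polish metric spaces is bireducible with the universal orbit equivalence relation.

## 1. Introduction

All metric spaces are nonempty. Polish metric spaces are viewed as elements of the standard Borel space $F(\mathbb U)$ of nonempty closed subsets of the Urysohn space. Write $D(X)$ for the set of distances realized in $X$. A *distance set* is a set of the form $D(X)$ with $X$ Polish. Put
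$$\mathcal M_A=\{X: D(X)\subseteq A\},\qquad \mathcal M_A^\star=\{X:D(X)=A\}.$$
Isometry and isometric embeddability on these classes are denoted by $\cong_A,\sqsubseteq_A$ and $\cong_A^\star,\sqsubseteq_A^\star$.

Call $A$ *tame* if it is well-ordered and well-spaced, the latter meaning that $r<r'$ in $A$ implies $2r<r'$. Otherwise call $A$ *wild*. Call $A$ *dense near $0$* if it is dense in some interval $(0,\varepsilon)$. Let $\mathrm{GI}$ denote isomorphism of countable graphs, and $E_{\rm orb}$ the universal orbit equivalence relation of Polish group actions.

**Theorem.** Let $A$ be a distance set.

**(a)** If $A$ is wild, then $\sqsubseteq_A^\star$ is invariantly universal. That is, for every analytic quasi-order $R$ on a standard Borel space there is an isometry-invariant Borel set $\mathcal C\subseteq F(\mathbb U)$ with $\mathcal C\subseteq\mathcal M_A^\star$ and $R\sim_B{\sqsubseteq}{\restriction}\mathcal C$. In particular, $\sqsubseteq_A^\star$ is bireducible with a complete analytic quasi-order.

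**(b)** If $A$ is wild, then $\mathrm{GI}\le_B{\cong_A^\star}$. If moreover $A$ is not dense near $0$, then ${\cong_A^\star}\sim_B\mathrm{GI}$.

**(c)** If $A$ is tame, then $\cong_A^\star$ and $\sqsubseteq_A^\star$ are Borel. Up to $\sim_B$ they depend only on the order type $\alpha\in\{1,2,\dots,\omega\}$ of $A$. Both increase strictly with $\alpha$, and both lie strictly below the corresponding relation for every wild set. In particular, $\mathrm{GI}\not\le_B{\cong_A^\star}$.

**(d)** If $A$ is dense near $0$, then ${\cong_A^\star}\sim_B E_{\rm orb}$, which is strictly above $\mathrm{GI}$.

**(e)** In all cases, ${\cong_A}\sim_B{\cong_A^\star}$ and ${\sqsubseteq_A}\sim_B{\sqsubseteq_A^\star}$.

### Previous results

The Theorem contains the main result of Camerlo, Marcone and Motto Ros [3], namely the four-part answer to their motivating Question 3 (Theorems 5.6, 5.7, 5.10, 5.12, 5.20 and Corollary 5.13 there). The separate questions in Sections 3 and 4 of [3] are not considered here.

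The proof in [3] rests on several earlier papers.

- Invariant universality is transferred from two special cases, due to Friedman and Motto Ros [8] and to Camerlo, Marcone and Motto Ros [1]. Both are needed in strengthened forms read off from their proofs. Both depend on the normal form and completeness theorems of Louveau and Rosendal [13].
- Most of the isometry classification is quoted from Clemens [6].
- The tame case is quoted from the study of ultrametric spaces in [2].

Part (d) was known when $A$ contains an interval $[0,\varepsilon)$. For the other sets dense near $0$, Clemens showed that $\cong_A^\star$ is strictly above $\mathrm{GI}$. The isometry half of (e) was known under additional hypotheses, for example when $A$ is countable.

### What is new

**A simpler proof.** None of the results just listed is used. Sections 2 and 3 prove (a) starting from the definition of an analytic quasi-order.

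- A tree of chains of witnesses replaces the Louveau–Rosendal normal form. The required embeddings simply append a witness.
- One application of the compact-section theorem replaces the explicit Borel descriptions of isometry saturations.
- One padding lemma gives the exact distance set in all of (a), (b) and (d).

Part (e) then follows at once, without the theory of metric preserving functions developed in [3].

**A stronger statement.** To my knowledge, (d) and the isometry half of (e) are new in this generality. They answer Questions 6.1–6.4 of [3]. A space with rational distances is zero-dimensional, so (d) also settles the question of Gao and Kechris [10] about zero-dimensional spaces, as conjectured by Clemens, Gao and Kechris (see [14]).

Some ideas are borrowed. Gluing with a marker distance comes from [3], and naming vertices by their valence from [8]. Composing witnesses underlies [13]. Section 5 follows the recursion through balls of [2]. The $c_0$-sum in Section 6 is suggested by Clemens's use of the density ideal.

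### Background and conventions

We use the following standard facts. Only the first two are needed for (a).

- **F1** (Clemens [5, Theorem 4.3]). A set $A\subseteq[0,\infty)$ is a distance set if and only if it is analytic, contains $0$, and either is countable or accumulates at $0$.
- **F2** (Arsenin–Kunugui; see [12, 18.18]). If $X$ is standard Borel, $Y$ is Polish, and $Q\subseteq X\times Y$ is Borel with compact sections $Q_x$, then its projection to $X$ is Borel and $Q$ has a Borel uniformization.
- **F3** (Friedman–Stanley [9]). Isomorphism of countable structures reduces to $\mathrm{GI}$, which is not Borel and reduces to isomorphism of countable rooted trees. If $E$ is a Borel equivalence relation with at least two classes, then termwise $E$-equivalence of infinite sequences up to permutation does not Borel reduce to $E$.
- **F4** (Nash-Williams [15]). Sequences of length at most $\omega$ over a better quasi-order are better quasi-ordered by domination along a subsequence. Better quasi-orders are well quasi-orders, and their monotone images are better quasi-orders.
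- **F5** (Gao–Kechris [10]). Both isometry on $F(\mathbb U)$ and the orbit relation of $\mathrm{Iso}(\mathbb U)$ on $F(\mathbb U)$ are bireducible with $E_{\rm orb}$. By Hjorth [11], $\mathrm{GI}<_BE_{\rm orb}$.
- **F6** (Cameron–Vershik [4]). The isometry group of the rational Urysohn space $\mathbb U_{\mathbb Q}\subseteq\mathbb U$ is dense in $\mathrm{Iso}(\mathbb U)$.

Finite products carry the maximum metric. Isometry and automorphism groups carry the topology of pointwise convergence.

Fix Borel maps $\psi_i:F(\mathbb U)\to\mathbb U$ such that $(\psi_i(X))_i$ is dense in $X$. As usual, a construction of spaces is Borel if it gives the distance matrix of a dense sequence in a Borel way [10].

## 2. From trees to spaces with distance set $A$

**Lemma 1 (padding).** Let $0<r<c$ belong to $A$. Consider the spaces $X\in\mathcal M_A$ of diameter at most $c$ in which every point is at distance $r$ from some point. On these spaces there is a Borel map $X\mapsto X^+\in\mathcal M_A^\star$ that preserves and reflects both $\cong$ and $\sqsubseteq$. If $\mathrm{Iso}(X)$ is compact, so is $\mathrm{Iso}(X^+)$.

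*Proof.* We first find a Polish space $Z$ with distance set $B=A\setminus\{r\}$ and only finitely many isometries.

For a countable set $S\subseteq[0,\infty)$ containing $0$, let $\widehat S$ be $S$ with distance $\max(s,s')$ between distinct points. This space is Polish, with distance set $S$. Each $s>0$ is at distance exactly $s$ from the rest of the space. So an isometry can at most exchange $0$ with the least positive element. If $B$ is countable, take $Z=\widehat B$.

If $B$ is uncountable, F1 gives a Polish space $Z_0$ with $D(Z_0)=B$ and a strictly decreasing sequence $\varepsilon_n\to0$ in $B$. Let $(z_n)$ be dense in $Z_0$, with each term repeated infinitely often. Put $S=\{0\}\cup\{\varepsilon_n:n\in\omega\}$ and take the closed subspace
$$Z=(Z_0\times\{0\})\cup\{(z_n,\varepsilon_n):n\in\omega\}\subseteq Z_0\times\widehat S.$$
Then $D(Z)=B$. The point $(z_n,\varepsilon_n)$ is the only one at distance exactly $\varepsilon_n$ from the rest of $Z$. These points are dense, so $Z$ is rigid.

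Now fix $\bar z\in Z$, and let $X^+$ be the disjoint union of $X$ and $Z$, with
$$d(x,z)=\max(c,d(\bar z,z)).$$
This is a Polish metric space: it is the closed subspace $(X\times\{\bar z\})\cup(\{*\}\times Z)$ of $(X\cup\{*\})\times Z$, where $*$ is at distance $c$ from every point of $X$. Clearly $D(X^+)=A$.

The points of $X^+$ that realize the distance $r$ are exactly those of $X$. Hence an embedding or isometry $X^+\to Y^+$ restricts to one $X\to Y$. Conversely, an embedding or isometry $X\to Y$ extends by the identity on $Z$. Finally, the isometries of $X^+$ fixing $Z$ pointwise form a copy of $\mathrm{Iso}(X)$ of finite index. ∎

Rooted trees are countable, and their nodes have finite height. An *embedding* of rooted trees is an injection preserving the root and the parent function, so it preserves heights. A node *splits* if it has at least two children. A tree is *good* if its root splits and every node has a child. To *attach a ray* at a node is to add a new infinite path whose first node is a child of that node.

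**Lemma 2.** If $A$ is wild, there is a Borel map $T\mapsto X_T\in\mathcal M_A^\star$ on good trees that reduces embeddability to $\sqsubseteq$ and isomorphism to $\cong$. If $\mathrm{Aut}(T)$ is compact, so is $\mathrm{Iso}(X_T)$.

*Proof.* A strictly decreasing sequence in a well-spaced set tends to $0$. So one of the following cases applies.

*Case 1: $A$ contains $r<c\le 2r$.* View $T$ as a graph, and add two vertices forming a triangle with the root. Let $X$ be this graph, with distance $r$ between adjacent vertices and $c$ between other distinct vertices. An isometric embedding between two such spaces preserves the unique triangle. It also preserves the root, which is the only vertex of the triangle with degree greater than $2$. So it restricts to an embedding of rooted trees.

*Case 2: $A$ contains $c>r=r_0>r_1>\cdots$ with $r_n\to0$.* Let $X$ be the Polish space of infinite branches of $T$, where distinct branches are at distance $r_n$ if their last common node has height $n$. Nodes of height $n$ correspond to closed balls of radius $r_n$. So an isometric embedding between two such spaces induces an embedding of rooted trees.

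In both cases tree embeddings conversely induce isometric embeddings, and in both directions bijections give bijections. The natural homomorphism $\mathrm{Aut}(T)\to\mathrm{Iso}(X)$ is continuous, and its image has index at most $2$. Every point of $X$ realizes $r$; in Case 2 this holds because the root splits. Put $X_T=X^+$. ∎

## 3. Invariant universality

**Lemma 3.** For every analytic quasi-order $R$ on $2^\omega$ there is a Borel family $(T_x)_{x\in2^\omega}$ of pairwise non-isomorphic good trees, with compact automorphism groups, such that
$$x\mathrel Ry\iff T_x\text{ embeds in }T_y.$$

*Proof.* Let $S$ be a tree on $2\times2\times\omega$ such that $x\mathrel Ry$ if and only if $(x,y,w)\in[S]$ for some $w\in\omega^\omega$. A *chain of depth $n\ge1$* is a finite sequence
$$\gamma=(u_0,s_1,u_1,\dots,s_m,u_m),\qquad m\ge0,$$
with $u_i\in2^n$, $s_i\in\omega^n$, and $(u_{i-1},u_i,s_i)\in S$ for $1\le i\le m$. Let $b(\gamma)$ be the last bit of $u_0$. For $n>1$, let $\gamma^-$ be the chain obtained by restricting every entry of $\gamma$ to length $n-1$.

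Number all chains by distinct positive integers $N(\gamma)$, so that each chain comes after the finitely many chains that are proper initial segments of it.

Build $T_x$ as follows. Start with a root. For each chain $\gamma$ whose last entry $u_m$ is an initial segment of $x$, add three nodes $\gamma^0,\gamma^1,\gamma^2$, where $\gamma^{j+1}$ is a child of $\gamma^j$. The parent of $\gamma^0$ is $(\gamma^-)^2$, or the root if $\gamma$ has depth $1$. Attach two rays at the root, two rays at each $\gamma^2$, and $N(\gamma)$ rays at each $\gamma^{b(\gamma)}$.

This tree is good and depends on $x$ in a Borel way. If $\gamma$ has depth $n$, then $\gamma^j$ has height $3n-2+j$. Nodes on attached rays do not split. Moreover,
$$\gamma^{b(\gamma)}\text{ has }N(\gamma)+1\text{ children, while }\gamma^{1-b(\gamma)}\text{ has one.}\tag{1}$$

*Suppose $x\mathrel Ry$*, with witness $w$. Send each chain of depth $n$ ending in $x{\restriction}n$ to its extension by the two entries $w{\restriction}n,\ y{\restriction}n$. This map is injective, commutes with $\gamma\mapsto\gamma^-$, preserves $b$, and increases $N$. It therefore gives an embedding $T_x\to T_y$.

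*Suppose $T_x$ embeds in $T_y$.* The one-entry chains $(x{\restriction}n)$ determine a branch of $T_x$ that splits at height $3n-2+x(n-1)$ for every $n\ge1$. Its image splits at the same heights, so it never enters an attached ray. The image therefore passes through chains $\gamma_n$ with $\gamma_{n+1}^-=\gamma_n$, and (1) gives $b(\gamma_n)=x(n-1)$. All the $\gamma_n$ have the same number of entries. Taking unions entry by entry yields
$$x=z_0\mathrel Rz_1\mathrel R\cdots\mathrel Rz_m=y.$$
Hence $x\mathrel Ry$.

*Finally, let $h:T_x\to T_y$ be an isomorphism.* The nodes $\gamma^2$ are exactly the splitting nodes whose height is a positive multiple of $3$. So $h$ sends each triple $\gamma^0,\gamma^1,\gamma^2$ to a triple $\delta^0,\delta^1,\delta^2$. By (1), $N(\gamma)=N(\delta)$, so $\gamma=\delta$. Applying this to the one-entry chains gives $x=y$. Also, $h$ can only permute the finitely many rays attached at each node. Thus $\mathrm{Aut}(T_x)$ is a product of finite groups. ∎

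**Proof of (a).** We may assume that the domain of $R$ is a Borel set $\Omega\subseteq2^\omega$. Extend $R$ by equality outside $\Omega$. Using Lemmas 3 and 2, put $X_x=X_{T_x}$. These spaces lie in $\mathcal M_A^\star$, are pairwise non-isometric, and have compact isometry groups. Moreover, $x\mathrel Ry$ if and only if $X_x\sqsubseteq X_y$.

Consider the Borel set $Q$ of triples $(Y,x,(u_i))\in F(\mathbb U)\times2^\omega\times\mathbb U^\omega$ such that
$$x\in\Omega,\qquad \overline{\{u_i:i\in\omega\}}=Y,\qquad d(u_i,u_j)=d(\psi_i(X_x),\psi_j(X_x))\ \text{ for all }i,j.$$
Its projection to $F(\mathbb U)$ is the isometry-invariant set
$$\mathcal C=\{Y:Y\cong X_x\text{ for some }x\in\Omega\}\subseteq\mathcal M_A^\star.$$

For $Y\in\mathcal C$ the parameter $x=x(Y)$ is unique. The possible sequences $(u_i)$ are the images of $(\psi_i(X_x))$ under the isometries $X_x\to Y$. So the section $Q_Y$ is a continuous image of $\mathrm{Iso}(X_x)$, and is compact.

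By F2, the set $\mathcal C$ and the map $Y\mapsto x(Y)$ are Borel. This map and $x\mapsto X_x$ witness $R\sim_B{\sqsubseteq}{\restriction}\mathcal C$. The last assertion of (a) follows because $\sqsubseteq$ is analytic on $F(\mathbb U)$. ∎

## 4. Graph isomorphism

**Lemma 4** (cf. [6]). If $A$ is not dense near $0$, then ${\cong_A}\le_B\mathrm{GI}$.

*Proof.* Choose positive numbers $t_n\to0$ outside $\overline A$. Given $X\in\mathcal M_A$, form the structure whose elements are the pairs $(n,B)$, where $B$ is an open ball of radius $t_n$ in $X$. Give it unary predicates recording $n$, and the binary relations $\operatorname{dist}(B,B')<q$ for rational $q$.

These balls are clopen. A ball of radius $t_n$ does not change when its centre moves by less than $\operatorname{dist}(t_n,A)$. So the structure is countable and can be computed in a Borel way from a dense sequence of $X$.

Isometric spaces give isomorphic structures. Conversely, the structure determines $X$ up to isometry, as follows. Consider the sequences $(n,B_n)_{n\in\omega}$ with $\operatorname{dist}(B_n,B_m)=0$ for all $n,m$. Each converges to a point of $X$, and every point arises in this way. The distance between the limits of two such sequences is $\lim_n\operatorname{dist}(B_n,B_n')$. Now apply F3. ∎

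**Proof of (b).** Attach two rays at every node of a rooted tree. The result is good, and its splitting nodes form the original tree. So F3 and Lemma 2 give $\mathrm{GI}\le_B{\cong_A^\star}$. Lemma 4 gives the converse when $A$ is not dense near $0$. ∎

## 5. Tame sets: proof of (c)

A tame set has the form $\{0=a_0<a_1<\cdots\}$ and has order type $\alpha\le\omega$, because $a_{n+1}>2a_n$. Spaces in $\mathcal M_A$ are countable and uniformly discrete, so the $\psi_i$ enumerate them. In particular, $\mathcal M_A$ and $\mathcal M_A^\star$ are Borel.

These spaces are ultrametric: the longest side of a triangle is at most twice the second longest, hence equal to it. Relabelling distances therefore shows that only $\alpha$ matters. We fix one sequence $(a_n)$ and write $\mathcal M_\alpha,\cong_\alpha,\sqsubseteq_\alpha$. The classes $\mathcal M_\alpha$ increase with $\alpha$.

For $1\le n<\omega$, a space in $\mathcal M_{n+1}$ is a nonempty countable family of spaces in $\mathcal M_n$ at mutual distance $a_n$, namely its open balls of radius $a_n$. An embedding is an injection between such families together with embeddings of the matched members. Isometries are described in the same way, using bijections and isometries.

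In $\mathcal M_\omega$, each sphere $\Sigma_n(x)=\{x':d(x,x')=a_n\}$ is empty or belongs to $\mathcal M_{n+1}$. The distance between points on different spheres about $x$ is the larger radius. Hence
$$X\sqsubseteq Y\iff\exists x\in X\ \exists y\in Y\ \forall n\ \ \Sigma_n(x)\sqsubseteq\Sigma_n(y),$$
and likewise for $\cong$. So Borelness at level $\omega$ follows from Borelness at the finite levels. Strictness at level $\omega$ also follows from strictness at the finite levels.

**Removing the star.** The case $\alpha=1$ is trivial. For $\alpha=n+1\geq 2$, add a fixed $Z\in\mathcal M_n^\star$ to each family. This gives a space in $\mathcal M_{n+1}^\star$. The added member cancels: if a matching sends an old member to the added $Z$, redirect it to the image of the added $Z$.

For $\alpha=\omega$, obtain $X'$ from $X$ by replacing each positive distance $a_n$ with $a_{n+1}$. Then $X'\times\widehat A\in\mathcal M_\omega^\star$. Its pairs at distance $a_1$ are exactly the sets $\{x\}\times\{0,a_1\}$, and their mutual distances recover $X'$.

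Both constructions preserve and reflect $\cong$ and $\sqsubseteq$. This proves (e) for tame sets, so we may work with the unstarred relations.

**Isometry.** Two families give isometric spaces exactly when each isometry type occurs equally often in both. By induction, every $\cong_n$ is Borel. The relation $\cong_1$ has one class and $\cong_2$ has infinitely many. For $n\ge2$, F3 gives ${\cong_{n+1}}\not\le_B{\cong_n}$.

**Embeddability.** Let $Q_n$ be the partial order of bi-embeddability classes in $\mathcal M_n$. By F4 and induction, $Q_n$ is a better quasi-order.

We show by induction that $Q_n$ is countable. Given a family $(q_i)$ in $Q_n$, let $I$ be the down-set of elements lying below $q_i$ for infinitely many $i$. Only finitely many terms lie outside $I$, since every infinite sequence in $Q_n$ has an infinite nondecreasing subsequence. Two families with the same $I$ and the same finite remainder embed in each other: match the remainders, and match the other terms greedily. Moreover, $I$ is determined by the finitely many minimal elements of its complement. So $Q_{n+1}$ is countable if $Q_n$ is.

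The bi-embeddability classes thus partition $\mathcal M_n$ into countably many analytic sets. By Souslin's theorem they are Borel, and so is $\sqsubseteq_n$.

The down-sets of $Q_n$, ordered by inclusion, embed in $Q_{n+1}$. Indeed, send $\emptyset$ to a one-point space, and send $I\neq\emptyset$ to the family with infinitely many copies of each element of $I$. A reduction of $\sqsubseteq_{n+1}$ to $\sqsubseteq_n$ would therefore give an order embedding $e$ of these down-sets into $Q_n$.

Cantor's argument, in the form of Dilworth and Gleason [7], rules this out. Let $I$ be the down-set generated by $\{e(J):e(J)\notin J\}$. If $e(I)\notin I$, then $e(I)$ is one of the generators, which is absurd. So $e(I)\le e(J)$ for some $J$ with $e(J)\notin J$. Then $e(J)\in I\subseteq J$, a contradiction.

**Comparison with wild sets.** Lemma 4 and parts (a) and (b) put the tame relations below the wild ones. The comparison is strict because $\mathrm{GI}$ and complete analytic quasi-orders are not Borel. ∎

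## 6. Sets dense near $0$

After rescaling, assume that $A$ is dense in $(0,8)$. We construct a space $W\in\mathcal M_A$ to which all isometries of $\mathbb U$ lift.

Let $\Gamma$ be the unrooted tree in which every vertex has countably infinite degree. Let $k$ be its path metric, and fix a vertex $o$. For $n\ge0$ put $\varphi_n(0)=0$, and for $j\ge1$ choose $\varphi_n(j)\in A$ with
$$2^{-n}<\varphi_n(j)-\min(j2^{-n},4)<2\cdot2^{-n}.$$
Each $\varphi_n\circ k$ is a uniformly discrete metric on $\Gamma$, since the sum of two error terms exceeds any single one. Let $W$ be the $c_0$-sum of these spaces:
$$W=\{w\in\Gamma^\omega:2^{-n}k(w_n,o)\to0\},\qquad d(w,w')=\max_n\varphi_n(k(w_n,w_n')).$$
The terms tend to $0$, so the maximum exists and belongs to $A$. The space $W$ is complete and has diameter at most $6$. The countable set $P$ of sequences eventually equal to $o$ is dense in it.

**Lemma 5 (lifting).** There is a continuous map $\pi:W\to\mathbb U$ with dense image such that, for every $g\in\mathrm{Iso}(\mathbb U)$, some $\sigma\in\mathrm{Iso}(W)$ satisfies $\pi\sigma=g\pi$.

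*Proof.* Give $P$ the auxiliary rational metric
$$\lambda(w,w')=\sum_n4^{-n}k(w_n,w'_n).$$
In this proof, "Lipschitz" means $1$-Lipschitz with respect to $\lambda$. If $d(w,w')<4$, then $\lambda(w,w')\le2d(w,w')$. So every Lipschitz map $P\to\mathbb U_{\mathbb Q}$ extends continuously to a map $W\to\mathbb U$.

A *box* is a product $C=\prod_n C_n$ of nonempty finite subtrees of $\Gamma$, with $C_n=\{o\}$ for all but finitely many $n$. Write $w[n,v]$ for $w$ with its $n$th coordinate replaced by $v$.

*Step 1. There is a Lipschitz map $\pi:P\to\mathbb U_{\mathbb Q}$ with the following property.*

> **(E)** Let $K\subseteq P$ be finite and nonempty, with $w_n=v$ for all $w\in K$. Let $f:K\to\mathbb U_{\mathbb Q}$ be Lipschitz, with $d(f(w),\pi(w))\le4^{-n}$ on $K$. Then infinitely many neighbours $v'$ of $v$ satisfy $\pi(w[n,v'])=f(w)$ for all $w\in K$.

First, a Lipschitz map $f$ from any nonempty finite $K\subseteq P$ into $\mathbb U_{\mathbb Q}$ extends to any further point $p$. Indeed, the function
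$$\kappa(u)=\min_{w\in K}\big(\lambda(p,w)+d(f(w),u)\big),\qquad u\in f(K),$$
is rational and satisfies $|\kappa(u)-\kappa(u')|\le d(u,u')\le\kappa(u)+\kappa(u')$. So we may send $p$ to a point of $\mathbb U_{\mathbb Q}$ realizing these distances.

Now list the countably many tuples $(K,n,v,f)$ as in (E), ignoring the condition involving $\pi$, each infinitely often. Build $\pi$ in finite stages. At the stage for $(K,n,v,f)$, first extend $\pi$ to a box $B\supseteq K$. If the hypothesis of (E) holds, choose a neighbour $v'\notin B_n$ of $v$, and set $\pi(w[n,v'])=f(w)$ for $w\in K$. The map remains Lipschitz, because for $w\in K$ and $p\in B$,
$$d(f(w),\pi(p))\le4^{-n}+\lambda(w,p)=\lambda(w[n,v'],p).$$
This proves Step 1.

Any two points of $\mathbb U_{\mathbb Q}$ are joined by finitely many steps of length at most $1$. So (E), with $n=0$ and $K$ a singleton, shows that $\pi(P)=\mathbb U_{\mathbb Q}$. Extend $\pi$ continuously to $W$.

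*Step 2. Let $g\in\mathrm{Iso}(\mathbb U_{\mathbb Q})$. Let $\sigma=\prod\sigma_n:C\to C'$ be a product of tree isomorphisms between boxes, with $\pi\sigma=g\pi$ on $C$. Then $\sigma$ extends to an isometry of $W$ with $\pi\sigma=g\pi$.*

To add to $C_n$ a new neighbour $t$ of $v\in C_n$, apply (E) with
$$K=\{\sigma w:w\in C,\ w_n=v\},\qquad f(\sigma w)=g\pi(w[n,t]).$$
The hypotheses hold because $\pi$ is Lipschitz and $\sigma$ preserves $\lambda$. We obtain a neighbour $t'\notin C_n'$ of $\sigma_n(v)$. Setting $\sigma_n(t)=t'$ preserves the identity $\pi\sigma=g\pi$ on the enlarged box. The same argument applies to $\sigma^{-1}$ and $g^{-1}$.

By back and forth, all the $\sigma_n$ extend to automorphisms of $\Gamma$. All but finitely many fix $o$, since this was true at the start. Their product is therefore an isometry of $W$. The identity $\pi\sigma=g\pi$ holds on $P$, hence on $W$.

*Step 3. Every $g\in\mathrm{Iso}(\mathbb U)$ lifts.*

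The group
$$H=\{(\sigma,g)\in\mathrm{Iso}(W)\times\mathrm{Iso}(\mathbb U):\pi\sigma=g\pi\}$$
is closed, hence Polish. Let $\mathrm{pr}:H\to\mathrm{Iso}(\mathbb U)$ be the projection. Since $\pi(P)=\mathbb U_{\mathbb Q}$, Step 2 for one-point boxes gives $\mathrm{pr}(H)\supseteq\mathrm{Iso}(\mathbb U_{\mathbb Q})$. So $\mathrm{pr}(H)$ is dense by F6.

A basic identity neighbourhood in $H$ has the form
$$V=\{(\sigma,g)\in H: g\in O,\ d(\sigma w,w)<\varepsilon\text{ for all }w\in C\},$$
where $C$ is a box and $O$ is an open identity neighbourhood. Choose $n$ with $C_n=\{o\}$ and $\varphi_n(1)<\varepsilon$. Put
$$O'=\{g\in O:d(g\pi w,\pi w)<4^{-n}\text{ for all }w\in C\}.$$
For $g\in O'\cap\mathrm{Iso}(\mathbb U_{\mathbb Q})$, property (E) gives a neighbour $o'$ of $o$ with $\pi(w[n,o'])=g\pi(w)$ on $C$. Step 2 extends the map $w\mapsto w[n,o']$ to an isometry $\sigma$ with $(\sigma,g)\in V$. By F6, $\mathrm{pr}(V)$ is dense in $O'$.

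Thus $\mathrm{pr}$ maps nonempty open sets to somewhere dense sets. Preimages of closed nowhere dense sets are therefore nowhere dense. By Baire's theorem, $\mathrm{pr}(H)$ is nonmeagre. A nonmeagre analytic subgroup is clopen, by Pettis's theorem [12, 9.9]. Being dense, $\mathrm{pr}(H)$ is all of $\mathrm{Iso}(\mathbb U)$. ∎

**Proof of (d).** By F5, it suffices to reduce the orbit relation of $\mathrm{Iso}(\mathbb U)$ on $F(\mathbb U)$ to $\cong_A^\star$.

Fix $b\in A\cap(3,4)$. We first observe that
$$\text{each }w\in W\text{ is determined by the function }v\mapsto\max(b,d(w,v))\text{ on }W.\tag{2}$$
Indeed, suppose $w_n\ne w_n'$. Let $j$ be the largest integer with $\varphi_n(j)\le b$. Choose $t\in\Gamma$ with $k(t,w_n)=j<k(t,w'_n)$. Then $v=w[n,t]$ satisfies $d(w,v)\le b<d(w',v)$.

For $F\in F(\mathbb U)$, define a continuous function on $W^2$ by
$$\rho_F(w,w')=d(\pi w,\pi w')+d(\pi w,F).$$
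Enumerate the positive rationals as $(q_i)_{i\ge2}$. Let $W^*=W\cup\{*\}$, with $*$ at distance $b$ from every point of $W$. Define nonempty closed subsets of $(W^*)^2$ by
$$L_0=W\times\{*\},\qquad L_1=\{*\}\times W,\qquad L_i=\overline{\{p\in W^2:\rho_F(p)<q_i\}}\quad(i\ge2).$$
They determine $\rho_F$, since $\rho_F(p)=\inf\{q_i:i\ge 2,\ p\in L_i\}$.

Give $\omega$ the metric with all nonzero distances equal to $b$. Put $b_0=b$, and choose distinct $b_1,b_2,\ldots\in A\cap(6,2b)$. Let $Y_F$ consist of the subspace
$$\bigcup_i\,(L_i\times\{i\})\subseteq(W^*)^2\times\omega$$
together with an apex at distance $b_i$ from every point of the $i$th layer. The triangle inequalities involving the apex hold because $b\le b_i<2b$, different layers are at least $b$ apart, and the union of the layers has diameter at most $6<2b$.

Thus $Y_F\in\mathcal M_A$. The map $F\mapsto Y_F$ is Borel, since $\{p\in P^2:\rho_F(p)<q_i\}$ is dense in $L_i$ for $i\geq2$.

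Suppose $gF=F'$, and lift $g$ to $\sigma$ by Lemma 5. Then $\rho_{F'}(\sigma w,\sigma w')=\rho_F(w,w')$. Applying $\sigma$ in both coordinates, with $*$ fixed, gives $Y_F\cong Y_{F'}$.

Conversely, let $h:Y_F\to Y_{F'}$ be an isometry. The apex is the only point realizing both $b_1$ and $b_2$. So $h$ preserves the apex, and hence each layer. On layers $0$ and $1$ it is given by isometries $\sigma$ and $\tau$ of $W$, respectively.

For $i\geq2$, the distances from $(w,w',i)$ to $(v,*,0)$ and to $(*,v,1)$ are $\max(b,d(w,v))$ and $\max(b,d(w',v))$. So (2) gives $h(w,w',i)=(\sigma w,\tau w',i)$. Therefore
$$\rho_{F'}(\sigma w,\tau w')=\rho_F(w,w')\quad\text{for all }w,w'\in W.$$
Minimizing over $w'$, and then subtracting, gives
$$d(\pi\sigma w,F')=d(\pi w,F),\qquad d(\pi\sigma w,\pi\tau w')=d(\pi w,\pi w').$$
Taking $w'=w$ shows that $\pi\sigma=\pi\tau$. Hence $\pi w\mapsto\pi\sigma w$ is a well-defined isometry of the dense set $\pi(W)$ onto itself. Its extension $g\in\mathrm{Iso}(\mathbb U)$ satisfies $d(gu,F')=d(u,F)$ for all $u$. So $gF=F'$.

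Finally, every point of $Y_F$ is at distance $b$ from a point of layer $0$ or layer $1$. Apply Lemma 1 with $r=b$ and $c\in A\cap(2b,8)$. The map $F\mapsto Y_F^+$ is the required reduction. ∎

**Proof of (e).** Tame sets were treated in Section 5. For wild sets, all our lower bounds were obtained inside $\mathcal M_A^\star$. The matching upper bounds, namely analyticity of $\sqsubseteq$, Lemma 4 and F5, hold on all of $\mathcal M_A$. ∎
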